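\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Es}{E_{\rm sph}}
\newcommand{\Lag}{{\cal L}}

\begin{document}

\title{Between Instantons and Sphalerons: Existence of Periodic Solutions of SU(2)-Higgs Theory for Every Higgs Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Euclidean SU(2)-Higgs theory has smooth, time-dependent, periodic solutions for every Higgs mass and almost every energy below that of the sphaleron, including all energies near either end of this range. They minimize the fixed-energy tunneling action within their symmetry class. At low energy their period tends to zero and they become instanton--anti-instanton chains. At the upper end they converge to a sphaleron. The resulting thermal exponent always has a kink, and equals $4\pi/\alpha_W$ at all temperatures below $M_W/17.6$.
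\end{abstract}

\section{Introduction}

At weak coupling, anomalous baryon number violation is governed by Euclidean solutions which carry the SU(2) gauge field across the barrier between neighboring vacua. Instantons describe tunneling from the vacuum \cite{BPST,tHooft}, and the sphaleron describes thermal activation \cite{Manton,KM}. For energies $E$ between zero and the sphaleron energy $\Es$, Khlebnikov, Rubakov and Tinyakov \cite{KRT} identified the relevant solutions as periodic instantons, which oscillate in imaginary time between two turning points of energy $E$. They obtained these at low energy by a formal expansion about a chain of instantons and anti-instantons.

Frost and Yaffe developed the corresponding expansion about the sphaleron \cite{FY1}. They then joined the two regimes numerically for selected Higgs masses, reaching periods as short as $0.75/M_W$ \cite{FY2}. Bonini {\it et al.}\ \cite{Bonini} found the same solutions, together with complex branches and a further order of the low-energy expansion. Later studies of collision-induced transitions built on these solutions \cite{BRRT,BL}. An abrupt change in the temperature dependence of the transition rate was predicted in Refs.~\cite{HMT,KT,FY1}. All of this evidence is perturbative or numerical, and we know of no existence proof at any energy or Higgs mass. The question is delicate, since the Higgs field makes an isolated instanton collapse. Even in pure gauge theory on the four-sphere, an instanton--anti-instanton pair cannot arise as a limit of exact solutions \cite{Yin,WY}.

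In this paper we prove existence for every $M_H>0$. At each $0<E<\Es$ we construct a smooth time-dependent solution which is a global minimizer of the tunneling action in its symmetry class. Its period is finite for almost every $E$, and can be infinite only if a linearly stable static soliton has exactly the energy $E$. We also establish the instanton and sphaleron limits and the abrupt change in the thermal exponent. The temperature of this change obeys an explicit lower bound which is independent of the Higgs mass.

At fixed period the short-period solutions have two negative modes \cite{FY1}. We fix the energy instead, which gives a minimization problem. Alessio and Montecchiari used this form of Maupertuis' principle for subcritical scalar field equations \cite{AM} (see also Ref.~\cite{AMZ}). The new difficulty here is that a minimizing sequence may lose its topological charge to an instanton of vanishing size. We exclude this by a strict inequality, in the manner of Brezis and Nirenberg \cite{BN}.

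We consider SU(2) gauge theory with one Higgs doublet. We set $M_W=1$ and $m=M_H/M_W>0$, and measure actions and energies in units of $1/\alpha_W=4\pi/g^2$. Then
\begin{equation}
S=\frac1{4\pi}\int d^4x\,\Lag,\qquad
\Lag=\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+|D_\mu\Phi|^2+\tfrac18m^2(|\Phi|^2-2)^2 ,
\end{equation}
and a pure gauge instanton has action $2\pi$. Spherically symmetric fields take the form \cite{RY,FY1}
\begin{gather}
2iA_0=a_0\,\hat x\cdot\vec\sigma,\qquad
\Phi=\sqrt2\,(\Re\phi+i\Im\phi\;\hat x\cdot\vec\sigma)\,\xi,\nonumber\\
2i\vec A=\frac{\Re\chi-1}{r}\,\vec\sigma\times\hat x
+\frac{\Im\chi}{r}\,[\vec\sigma-(\hat x\cdot\vec\sigma)\hat x]
+a_1(\hat x\cdot\vec\sigma)\hat x ,
\label{ansatz}
\end{gather}
where $\xi$ is a constant unit doublet. The functions $a_\mu,\chi,\phi$ of radius $r$ and time $\tau$ form a U(1) gauge theory, with $D\chi=(\partial-ia)\chi$, $D\phi=(\partial-\frac i2a)\phi$ and $f=\partial_\tau a_1-\partial_ra_0$. The action becomes $S=\int d\tau\,(K+V)$, where $K=K_g+K_h$, $V=V_g+V_h$, and
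\begin{align}
K_g&=\int_0^\infty\! dr\,\big[\tfrac12r^2f^2+|D_0\chi|^2\big],\qquad
K_h=\int_0^\infty\! dr\;2r^2|D_0\phi|^2,\nonumber\\
V_g&=\int_0^\infty\! dr\,\Big[|D_1\chi|^2+\frac{(1-|\chi|^2)^2}{2r^2}\Big],\label{KV}\\
V_h&=\int_0^\infty\! dr\,\big[2r^2|D_1\phi|^2+|\chi\phi^*-\phi|^2+\tfrac12m^2r^2(1-|\phi|^2)^2\big].\nonumber
\end{align}
We call $\int d\tau\,(K_h+V_h)$ the Higgs action. Solutions of the reduced equations solve the four-dimensional equations for $r>0$ \cite{RY}.

\section{Variational Methods}

We use radial gauge, $a_1=0$, unless stated otherwise. Dots and primes denote $\tau$ and $r$ derivatives, $\|\cdot\|$ is the norm of $L^2(dr)$, and $x_+=\max(x,0)$. Constants $C$ may depend on $m$.

A {\it configuration} is a pair $q=(\chi,\phi)$ of locally $H^1$ functions of $r>0$ with $V<\infty$, $\phi(\infty)=1$ and $|\chi|,|\phi|\le1$. Any other pair obeying these two bounds is assigned $V=\infty$. The bounds cost nothing. Truncating $\chi$ to $\chi/\max(1,|\chi|)$, and likewise $\phi$, increases no term of (\ref{KV}), because $|\chi\phi^*-\phi|$ is $|\phi|$ times the distance from $\chi$ to a point of the unit circle.

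Hardy's inequality states that $\|z\|\le2\|rz'\|$ if $z(\infty)=0$. Together with the Cauchy--Schwarz inequality and the identity $\chi-1=(\chi\phi^*-\phi)+\chi(1-\phi^*)+(\phi-1)$, it gives
\begin{equation}
|\phi(r)-1|^2\le\frac{V_h}{2r},\qquad
\|\chi-1\|\le\|\chi\phi^*-\phi\|+4\|r\phi'\|\le3\sqrt{V_h}.
\label{hardy}
\end{equation}
Thus $\chi-1\in H^1(0,\infty)$, and finiteness of $V_g$ forces $\chi(0)=e^{i\theta}$ with $\theta$ real. Any sequence with bounded $V$ has a subsequence along which $\chi-1$ converges weakly in $H^1$ and $\phi$ converges locally uniformly in $r>0$. By (\ref{hardy}) the limit is a configuration, and $V$ is lower semicontinuous. In particular, $V$ attains a minimum $\Es>0$ among real configurations with $\chi(0)=-1$. This is the usual characterization of the sphaleron, and we call any such minimizer a sphaleron.

A {\it path} is a triple $(a_0,\chi,\phi)$ on $r>0$, $\tau\in\mathbb R$, with $\chi,\phi$ locally $H^1$ and $a_0,a_0'$ locally $L^2$. We require that almost every time slice be a configuration with $a_0(\infty)=0$, and that $K+V$ be locally integrable in $\tau$. Hardy's inequality gives
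\begin{equation}
\|\dot\chi\|\le\|D_0\chi\|+\|a_0\|\le3\sqrt{K_g}.
\label{hardyK}
\end{equation}
The slice $q(\tau)$ is defined for every $\tau$ and is continuous in $L^2_{\rm loc}(dr)$. Hence $V(\tau)$ is lower semicontinuous, although it may be infinite at some times.

The Chern--Simons number of a configuration, multiplied by $2\pi$, is
\begin{equation}
N(q)=\theta+\int_0^\infty\!dr\,\Im(\chi^*\chi')\pmod{2\pi},
\end{equation}
where the integral converges as an improper integral.

\begin{lemma}\label{Lcs}
Along any path there is a real, locally absolutely continuous function $n(\tau)$ which equals $N(q(\tau))$ modulo $2\pi$ whenever $V(\tau)<\infty$. It satisfies
\begin{equation}
\dot n=\int\! dr\,Q,\qquad Q=2\Im[(D_0\chi)^*\chi']-a_0'(1-|\chi|^2),\qquad
\int\! dr\,|Q|\le2\sqrt{K_gV_g}.
\label{ndot}
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be finite at times $s<t$. By (\ref{hardy}) and (\ref{hardyK}), $\chi-1$ is in $H^1$ of the strip between them. For almost every $\epsilon>0$, Stokes' theorem gives
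\[
\int_s^t\!d\tau\!\int_\epsilon^\infty\!dr\;2\Im(\dot\chi^*\chi')
=\Big[\int_\epsilon^\infty\!dr\,\Im(\chi^*\chi')\Big]_s^t
+\int_s^t\!d\tau\,\Im(\chi^*\dot\chi)\Big|_{r=\epsilon}.
\]
The function $e(r)=\int_s^td\tau\,[|\dot\chi|^2+(1-|\chi|^2)^2/r^2]$ is integrable, so $\epsilon\,e(\epsilon)\to0$ along some such sequence $\epsilon\to0$. On these segments
$\int d\tau\,(1-|\chi|^2)|\dot\chi|\le\frac12\epsilon\,e(\epsilon)\to0$.
This integral controls the variation of $(1-|\chi|^2)^2$, so $|\chi|\to1$ uniformly on the segments. It then also controls the difference between $\Im(\chi^*\dot\chi)$ and $\partial_\tau\arg\chi$. The last term above therefore tends to $\theta(t)-\theta(s)$ modulo $2\pi$, and we may take $\dot n=2\int dr\,\Im(\dot\chi^*\chi')$.

The integrand differs from $Q$ by $[a_0(1-|\chi|^2)]'$. This integrates to zero, since $a_0=O(r^{-1/2})$ for all $r$ while $1-|\chi|^2=o(r^{1/2})$ as $r\to0$. The bound on $Q$ is the Cauchy--Schwarz inequality.
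\end{proof}

Because waves can escape to infinity, $N$ is not continuous under the weak convergence described above. Its localized version
\[
N_\eta=\theta+\int dr\,\eta\Im(\chi^*\chi'),\qquad \eta=(1-r/R)_+ ,
\]
is continuous. Along a path, integration by parts shows that $P=\int dr\,(1-\eta)\Im(\chi^*\chi')$ extends to a locally absolutely continuous function of $\tau$, and that $n_\eta=n-P$ obeys
\begin{equation}
\dot n_\eta=\int\! dr\,\big[\eta\,Q-\eta'\,(a_0+\Im\chi^*D_0\chi)\big],\qquad
|\dot n_\eta|\le K+V+3\sqrt{K/R}.
\label{neta}
\end{equation}

We call a path {\it symmetric} if it is invariant under parity combined with time reflection,
\begin{equation}
\chi(r,-\tau)=\chi(r,\tau)^*,\qquad\phi(r,-\tau)=\phi(r,\tau)^*,\qquad a_0(r,-\tau)=a_0(r,\tau).
\label{sym}
\end{equation}
(In a general gauge, $a_1$ is odd in $\tau$.) Then $N$ and $P$ are odd in $\tau$, so $n(0)=n_\eta(0)$ is a multiple of $\pi$. A symmetric path is {\it admissible} if this multiple is odd, in which case we choose $n(0)=\pi$. For $0<E\le\Es$ we define
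\begin{equation}
J_E=\int_0^\infty\!d\tau\,\big[K+(V-E)_+\big],\qquad
j(E)=\inf_{\rm admissible}J_E,\qquad W(E)=4j(E).
\label{J}
\end{equation}
A path which reaches $V\le E$ may be {\it frozen} there at no further cost, by holding $q$ fixed and setting $a_0=0$. Thus $W(E)$ is the WKB exponent of the tunneling probability within this class of paths. It is non-increasing, and $W(\Es)=0$. We next bound it from both sides.

\begin{lemma}\label{Llow}
Let $\kappa=3\sqrt{1+\pi^2/4}$, and let $d(\tau)$ be the distance from $n(\tau)$ to $2\pi\mathbb Z$. For every path and every $t$,
\begin{equation}
\int_t^\infty\!d\tau\,\big[K+(V-E)_+\big]\ge d(t)-\tfrac14\pi\kappa E .
\label{tail}
\end{equation}
In particular, $W(E)\ge4\pi-\pi\kappa E$.
\end{lemma}

\begin{proof}
For a configuration take $|\theta|\le\pi$ and put $I=\int dr\,(\chi^*-1)\chi'$. Then $\Re I=\cos\theta-1$ and $N=\theta-\sin\theta+\Im I$. On $[0,\pi]$ the function $\frac\pi2(1-\cos\theta)-\theta+\sin\theta$ vanishes at both ends, and its derivative $(\frac\pi2-\tan\frac\theta2)\sin\theta$ changes sign once, from positive to negative. It is therefore non-negative. Using (\ref{hardy}),
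\begin{equation}
d\le\tfrac\pi2|\Re I|+|\Im I|\le\sqrt{1+\pi^2/4}\,|I|\le\kappa\sqrt{V_gV_h}\le\tfrac12\kappa V.
\label{iso}
\end{equation}
Put $d_0=\kappa E/2$. Where $d>d_0$, we have $V_h+V_g\,d_0^2/d^2\ge2d_0/\kappa=E$. Hence $V-E\ge V_g(1-d_0^2/d^2)$, and (\ref{ndot}) gives
\[
K+(V-E)_+\ge|\dot n|\sqrt{1-d_0^2/d^2}.
\]
If the integral in (\ref{tail}) is finite, there are times tending to infinity at which $V\le E+o(1)$, and so $d\le d_0+o(1)$. For $d=d(t)>d_0$ the integral is therefore at least
\[
\int_{d_0}^{d}\!ds\,\sqrt{1-d_0^2/s^2}=\sqrt{d^2-d_0^2}-d_0\arccos(d_0/d).
\]
This expression minus $d$ decreases to $-\pi d_0/2$ as $d\to\infty$, which proves (\ref{tail}). For $d(t)\le d_0$ the claim is trivial.
\end{proof}

\begin{lemma}\label{Lup}
For small $E$, $j(E)\le\pi-\frac15E^{4/3}$. Hence $j(E)<\pi$ for every $E>0$. Near the sphaleron energy, $j(E)\le C(\Es-E)$.
\end{lemma}

\begin{proof}
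Take an instanton of size $\rho$ with 't Hooft's Higgs profile \cite{tHooft}. With $z=r+i\tau$,
\[
\chi=\frac{z^2-\rho^2}{|z|^2+\rho^2},\qquad
\phi=\frac{z}{\sqrt{|z|^2+\rho^2}},\qquad
(a_0,a_1)=\frac{(2r,\,-2\tau)}{|z|^2+\rho^2}.
\]
The gauge transformation with parameter $\int_r^\infty a_1\,dr$ makes this an admissible path, since $\chi=-1$ at $r=\tau=0$. Writing $\ell^2=\tau^2+\rho^2$, the radial integrals are
\[
K_g=V_g=\frac{3\pi\rho^4}{4\ell^5},\qquad
K_h+V_h=\frac{\pi\rho^4}{2\ell^3}+\frac{\pi m^2\rho^4}{8\ell}.
\]
Freeze the path at the first time $t\ge0$ at which $V\le E$. Then
\[
J_E\le\pi+\tfrac12\pi\rho^2-\big(E-\tfrac18\pi m^2\rho^3\big)\,t,\qquad
(t^2+\rho^2)^{5/2}\ge\frac{3\pi\rho^4}{4E}.
\]
Choose $\rho=\frac13E^{2/3}$. For small $E$ this gives $t\ge\frac25E^{1/3}$, and the first claim follows from $\frac25-\frac\pi{18}>\frac15$. Monotonicity of $j$ gives the second.

Now let $(\chi_s,\phi_s)$ be a sphaleron. Following Manton's loop \cite{Manton}, but holding the Higgs field fixed, consider
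\begin{equation}
\chi=1-\tfrac12(1+e^{i\mu})(1-\chi_s),\qquad\phi=\phi_s .
\label{loop}
\end{equation}
Each of $|\chi'|^2$, $1-|\chi|^2$ and $|\chi\phi^*-\phi|^2$ is $\cos^2(\mu/2)$ times its sphaleron value. So $V\le\Es-c\sin^2(\mu/2)$ with $c>0$, while $K=\frac14\dot\mu^2\|1-\chi_s\|^2$ for $a_0=0$. Letting $\mu$ grow linearly from $0$ to $C\sqrt{\Es-E}$ in unit time proves the last claim.
\end{proof}

The strict inequality $j<\pi$ says that half of a collapsed instanton costs more than the infimum. This is what preserves the topological constraint in the limit.

\begin{lemma}\label{Lcomp}
Let $E_k\to E\in(0,\Es]$, and let $u_k$ be admissible paths with $J_{E_k}[u_k]\to J<\pi$. A subsequence converges to an admissible path $u$ with $J_E[u]\le J$. The slices converge in $L^2_{\rm loc}(dr)$, locally uniformly in $\tau$. In particular, $j(E)$ is attained and $j$ is lower semicontinuous.
\end{lemma}

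\begin{proof}
Since $V\le(V-E_k)_++E_k$, the action is bounded on each bounded time interval. By (\ref{hardyK}) we may assume that $a_0$ and $ra_0'$ converge weakly in $L^2$ on such intervals, and that $\chi,\phi$ converge weakly in $H^1_{\rm loc}$. Compactness of traces and equicontinuity in $\tau$ give the stated convergence of slices. As $\chi,\phi$ are bounded and converge strongly, their covariant derivatives converge weakly, so $\int K$ is lower semicontinuous. Also $V(\tau)\le\liminf V_k(\tau)$ for every $\tau$. By Fatou's lemma, the limit is a symmetric path with $J_E\le J$.

Fatou's lemma also shows that, for almost every $t>0$, $V_k(t)$ is bounded along some subsequence. Along it $N_\eta(q_k(t))\to N_\eta(q(t))$. Integrating (\ref{neta}) for $u_k$ with $R=1$, and passing to the limit, we find
\[
{\rm dist}\big(n_\eta(t),\,\pi+2\pi\mathbb Z\big)\le J+Et+3\sqrt{Jt}.
\]
Letting $t\to0$ places $n(0)$ within $J<\pi$ of an odd multiple of $\pi$. Since $n(0)$ is itself a multiple of $\pi$, the limit is admissible.
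\end{proof}

Fix $0<E<\Es$ and a minimizer $u$. Let $\tau_*\in[0,\infty]$ be the first time $\tau\ge0$ at which $V\le E$. If $V(0)$ is finite, then $q(0)$ is real with $\chi(0)=-1$, so $V(0)\ge\Es$. Lower semicontinuity therefore gives $\tau_*>0$, and $V(\tau_*)\le E$ when $\tau_*$ is finite. By minimality $u$ is frozen after $\tau_*$.

When $\tau_*$ is finite we discard the frozen parts and continue the fields beyond $[-\tau_*,\tau_*]$ by successive time reversals, under which $\chi,\phi$ are even and $a_0$ is odd. The {\it continued fields} have period $4\tau_*$. They are invariant under time reversal about $\tau_*$, and under parity combined with a shift by half a period. These are the symmetries of the numerical solutions of Ref.~\cite{FY2}. When $\tau_*=\infty$, the continued fields are just $u$.

By a {\it variation} we mean a smooth change $v$ of $(a_0,a_1,\chi,\phi)$ with compact support in $r>0$.

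\begin{lemma}\label{Leq}
The continued fields solve the field equations weakly in $r>0$, and $K=V-E>0$ at almost every time. The second variation of $S$ is non-negative for symmetric variations supported in $|\tau|<\tau_*$.
\end{lemma}

\begin{proof}
Let $v$ be symmetric. We return $u+\epsilon v$ to radial gauge using the parameter $\epsilon\int_r^\infty\delta a_1\,dr$, and then truncate. Near the axis the only change is an $r$-independent gauge rotation which vanishes at $\tau=0$. For small $R$ this leaves $n_\eta(0)$ unchanged, so the result is admissible. Hence $J_E[u+\epsilon v]\ge j(E)$.

We need not require $v$ to vanish at a finite $\tau_*$. After that time, set $\delta a_0=0$ and switch off the other components linearly during a time $|\epsilon|^{1/2}$. On this interval $K$ and $(V-E)_+$ are $O(|\epsilon|)$, so its cost is $O(|\epsilon|^{3/2})$. For $\tau<\tau_*$ we have $V>E$, and $V$ changes by at most $C|\epsilon|(1+V)$. By dominated convergence, the derivative of $J_E$ at $\epsilon=0$ is the first variation of $\int_0^{\tau_*}(K+V)\,d\tau$, which must therefore vanish.

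For antisymmetric $v$, the first variation of the action on $[-\tau_*,\tau_*]$ vanishes by (\ref{sym}). This action is thus stationary with no condition at the ends. Summing over half periods gives the field equations.

If $v$ is supported in $|\tau|<\tau_*$, lower semicontinuity bounds $V-E$ away from zero on its support. For small $\epsilon$ the positive part in (\ref{J}) can then be dropped there, which proves the last claim.

Finally, stretch any bounded subinterval of $(0,\tau_*)$ by a factor $\lambda$. Its contribution becomes $\int[K/\lambda+\lambda(V-E)]\,d\tau$. Stationarity at $\lambda=1$ gives $K=V-E$.
\end{proof}

We use two standard results on the four-dimensional equations, due to Uhlenbeck \cite{Uhl} and extended to coupled fields by Parker \cite{Parker}.
\begin{itemize}
\item[(R1)] A weak solution with $A,\Phi\in H^1_{\rm loc}$ is locally gauge equivalent to a smooth solution.
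\item[(R2)] There is $\epsilon_0>0$ with the following property. If a smooth solution with $|\Phi|^2\le2$ has $\int\Lag\le\epsilon_0$ on a ball of radius $\delta\le1$, then $F$, $D\Phi$ and their covariant derivatives are bounded on the concentric ball of radius $\delta/2$. The bounds depend only on $\delta$, $m$ and the order of the derivative.
\end{itemize}

\begin{lemma}\label{Lreg}
The continued fields are gauge equivalent to a smooth four-dimensional solution, including on the axis $r=0$.
\end{lemma}

\begin{proof}
On a disc in the half-plane $r>0$, pass to the gauge $\partial\cdot a=0$ with vanishing normal component. There the $H^1$ norm of $a$ is controlled by the $L^2$ norm of $f$. The equations form a semilinear elliptic system, with $\chi,\phi$ bounded and $a$ in every $L^p$, $p<\infty$. Elliptic estimates make the fields smooth, and then real analytic \cite{Morrey}.

Apply these estimates to
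\[
D^2\chi=-\frac{1-|\chi|^2}{r^2}\,\chi+|\phi|^2\chi-\phi^2
\]
on a disc of radius $r_0/2$ centered at $r=r_0\le1$, rescaled to unit size. The rescaled right side is bounded, and the rescaled $L^2$ norms of $f$ and $D\chi$ are bounded in terms of the action. So $w=|\chi|$ satisfies $r|\nabla w|\le C$. The integral of $(1-w^2)^2/r^2$ over the disc tends to zero with $r_0$. Hence $w\to1$ as $r\to0$, locally uniformly in $\tau$.

On a small half-disc centered on the axis we may therefore use the gauge $\chi=w\ge\frac12$. Then $|D\chi|^2=|\nabla w|^2+w^2|a|^2$, so $\nabla w$ and $a$ are in $L^2(dr\,d\tau)$. The imaginary part of the equation for $\chi$ reads $\partial\cdot(w^2a)=w\Im\phi^2$, so $r\,\partial\cdot a\in L^2$. Since also $rf\in L^2$, summing the interior estimate for divergence and curl over discs of radius comparable to $r$ gives $r\nabla a\in L^2$ on a smaller half-disc. From (\ref{ansatz}),
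\begin{align*}
r^2|\nabla A|^2&\le C\big[r^2|\nabla a|^2+|a|^2+|\nabla w|^2+(1-w)^2/r^2\big],\\
r^2|\nabla\Phi|^2&\le C\big[r^2|D\phi|^2+r^2|a|^2+1\big].
\end{align*}
Both right sides are integrable. A line has zero $H^1$ capacity in four dimensions. Hence $A,\Phi$ are $H^1$ across the axis and solve the equations weakly there, and (R1) applies. The transition functions relate smooth connections, so they too extend smoothly over the axis. The resulting SU(2) bundle over $\mathbb R^3\times S^1$, or over $\mathbb R^4$ if $\tau_*=\infty$, is trivial.
\end{proof}

Our last tool concerns regions which are close to the vacuum. Where $h=|\phi|>0$ we may use unitary gauge, $\Phi=\sqrt2\,h\,\xi$. With $y=1-h$, the Higgs part of $\Lag$ is $2|\nabla y|^2+\frac12h^2|A|^2+\frac12m^2(1-h^2)^2$, and the field equations give
\begin{equation}
D_\mu F_{\mu\nu}=h^2A_\nu,\qquad\partial\cdot(h^2A)=0,\qquad
-\Delta y+\tfrac12m^2h(1+h)\,y=\tfrac14h|A|^2 .
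\label{unitary}
\end{equation}

\begin{lemma}\label{Lvac}
There is $\epsilon_1>0$ such that our solutions satisfy
\begin{equation}
\int d^4x\,\zeta^2\Lag\le C\int d^4x\,|\nabla\zeta|^2\,(|A|^2+y^2)
\label{cacc}
\end{equation}
for every bounded Lipschitz function $\zeta$, supported in a bounded time interval, on whose support $|A|+y\le\epsilon_1$.
\end{lemma}

\begin{proof}
Multiply the first equation in (\ref{unitary}) by $\zeta^2A_\nu$ and the last by $\zeta^2y$, and integrate by parts. Since $D_\mu A_\nu-D_\nu A_\mu=F_{\mu\nu}+[A_\mu,A_\nu]$, we obtain
\[
\int\zeta^2\Lag\le C\int\zeta^2(|F|+y)|A|^2+C\int|\zeta||\nabla\zeta|\,(|F||A|+y|\nabla y|).
\]
There is no contribution from spatial infinity, because $A$, $F$, $y$ and $\nabla y$ are square integrable on the support. The first term on the right is at most $C\epsilon_1\int\zeta^2\Lag$ and can be absorbed. The Cauchy--Schwarz inequality applied to the second gives (\ref{cacc}).
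\end{proof}

To verify the smallness hypothesis we use (R2). If a ball satisfies its condition and also carries little Higgs action, the gradient bounds make $D\Phi$ and $y$, and hence $A$, uniformly small on the half-size ball. This always applies far from the axis. By spherical symmetry, a unit ball at radius $r$ contains at most a fraction $C/r^2$ of the action in its time interval.

\section{Results}

Throughout this section $M_H>0$ is arbitrary, and the statements hold for every choice of minimizer. We call a static solution linearly stable if the second variation of $V$ is non-negative for spherically symmetric variations.

\begin{theorem}\label{T1}
For every $0<E<\Es$ the infimum (\ref{J}) is attained. Each minimizer yields a real, smooth, time-dependent solution with Euclidean energy $V-K=E$. For almost every $E$ it has a finite period $\beta=4\tau_*$, and
\begin{equation}
\beta=-\frac{dW}{dE},\qquad S=W(E)+\beta E ,
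\label{legendre}
\end{equation}
where $S$ is the action per period. Moreover, the period is finite at every $E$ which is not the energy of a linearly stable, spherically symmetric, static solution.
\end{theorem}

\begin{proof}
The first two statements are Lemmas~\ref{Lcomp}--\ref{Lreg}, and $S=W+\beta E$ follows from (\ref{J}). To bound the period we use monotonicity in $E$, in the spirit of Struwe \cite{Struwe}. Taking the minimizer as a trial path at energy $E+\delta$ gives
$j(E)-j(E+\delta)\ge\int_0^{\tau_*}d\tau\,\min(\delta,V-E)$.
By monotone convergence,
\begin{equation}
\tau_*\le\liminf_{\delta\downarrow0}\,[j(E)-j(E+\delta)]/\delta .
\label{right}
\end{equation}
A monotone function has a finite derivative almost everywhere, so $\tau_*$ is finite for almost every $E$.

When $\tau_*$ is finite, $q(\tau_*)$ is not a static solution. Otherwise the frozen path would solve the field equations at all times. The integrand of $K$ would then be analytic in $r>0$ and zero for $\tau>\tau_*$, contradicting $K>0$ for $\tau<\tau_*$. So there is a variation along which $V$ decreases to first order. Moving a distance $O(\delta)$ along it in a time $\delta^{1/2}$ reaches $V\le E-\delta$, whence
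\begin{equation}
j(E-\delta)\le j(E)+\tau_*\delta+O(\delta^{3/2}).
\label{left}
\end{equation}
Together, (\ref{right}) and (\ref{left}) give $\tau_*=-dj/dE$ wherever the derivative exists.

Now suppose that $\tau_*=\infty$, and consider the translates $u(r,\tau+k)$ as $k\to\infty$. On bounded time intervals $\int K\to0$, while $K+V=E+2K$. As in Lemma~\ref{Lcomp}, a subsequence converges weakly to a static configuration $q_\infty$. Here $a_0$, $f$, $D_0\chi$ and $D_0\phi$ tend to zero in $L^2_{\rm loc}$. The remaining terms in the first and second variations of $S$ are at most linear in $\chi',\phi'$, with coefficients polynomial in the bounded fields $\chi,\phi$. Both variations therefore pass to the limit, and $q_\infty$ is a static solution.

Apply Lemma~\ref{Leq} to a variation $\psi(\tau/L)\,v(r)$ of the translates, extended symmetrically, with $\psi$ compactly supported and $\delta a_0=0$. In the limit $k\to\infty$,
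\begin{equation}
L\,\delta^2V[v]\int\psi^2+O(1/L)\ge0 .
\label{stable}
\end{equation}
Letting $L\to\infty$ shows that $q_\infty$ is linearly stable.

It remains to show that $V(q_\infty)=E$. For the translates, $\int\Lag$ over any ball of radius $\delta$ is at most $8\pi E\delta+o(1)$. Thus (R2) applies everywhere with a fixed $\delta$, and the action converges on bounded regions. For large $R$, use (\ref{cacc}) with $|\nabla\zeta|\le C/R$, where $\zeta=1$ on $\{r\ge2R,\ |\tau|\le R\}$ and $\zeta=0$ outside $\{r\ge R,\ |\tau|\le2R\}$. Since $|A|^2+y^2\le C\Lag$ there, the action in the first region is $O(1/R)$, uniformly in large $k$. No energy escapes to infinity, so $V(q_\infty)=E$.
\end{proof}

The next theorem identifies the two ends of the family. In particular, every energy near either end gives a periodic solution.

\begin{theorem}\label{T2}
(a) As $E\to0$, the period tends to zero and the action per period tends to $4\pi$. Between successive turning points the topological charge is $\pm1+O(E)$, the Higgs action is $O(E)$, and the field strength is self-dual or anti-self-dual up to an error of squared $L^2$ norm $O(E)$.

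(b) As $E\to\Es$, the period remains bounded and $W(E)=O(\Es-E)$. Every sequence of solutions has a subsequence which converges to a sphaleron in $L^2_{\rm loc}(dr)$, uniformly in time.
\end{theorem}

\begin{proof}
(a) For finite $0\le t\le\tau_*$, the inequality $j<\pi$ and (\ref{tail}) give
\[
\int_0^t d\tau\,(K+V)\le\pi-d(t)+E\,(t+\tfrac14\pi\kappa).
\]
Since $|n(t)-\pi|\ge\pi-d(t)$, it follows that
\begin{equation}
\int_0^t\!d\tau\,(K_h+V_h)+\Big[\int_0^t\!d\tau\,(K_g+V_g)-|n(t)-\pi|\Big]\le E\,(t+\tfrac14\pi\kappa).
\label{defect}
\end{equation}
The bracket is non-negative by (\ref{ndot}). It is the remainder in the topological bound of Ref.~\cite{BPST}, a constant multiple of the squared $L^2$ norm of the self-dual or anti-self-dual part of $F$.

Suppose that $E_k\to0$ while $\tau_*$, possibly infinite, stays bounded away from zero. In the slab $|\tau|\le t$, with $t\ge1$, the continued solutions then have action at most $Ct$. By (\ref{defect}) their Higgs action is at most $CE_kt$. Pass to a subsequence along which the measures $\Lag\,d^4x$ converge weakly, and let $Z$ be the set of points at which the limit has an atom of mass at least $\epsilon_0$. Each slab contains finitely many such points. By the remark after Lemma~\ref{Lvac}, $A$ and $y$ tend uniformly to zero in each slab, outside any neighborhood of $Z$.

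On these regions put $\hat A=A/\sqrt{E_k}$ and $\hat y=y/\sqrt{E_k}$. The bound on the Higgs action gives, for large $k$,
\begin{equation}
\int d^4x\,\big(|\hat A|^2+\hat y^2+|\nabla\hat y|^2\big)\le Ct ,
\label{L2}
\end{equation}
with $C$ independent of the neighborhood. Locally, (\ref{cacc}) bounds the curl of $\hat A$ in $L^2$, and (\ref{unitary}) bounds its divergence. So $\hat A$ and $\hat y$ are bounded in $H^1_{\rm loc}$ away from $Z$, and a subsequence converges there strongly in $L^2_{\rm loc}$. The nonlinear terms of (\ref{unitary}) disappear in the limit, leaving
\[
(-\Delta+1)\hat A_\infty=0,\qquad(-\Delta+m^2)\hat y_\infty=0
\]
away from $Z$. By (\ref{L2}) the limits are square integrable near $Z$. In four dimensions a source supported at a point never produces a locally square integrable field, so these equations hold everywhere. The limits are also tempered, by (\ref{L2}), and Fourier transformation shows that they vanish.

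Now use (\ref{cacc}) with $\zeta=(1-|\tau|/t)_+\,\zeta_1$. Here $0\le\zeta_1\le1$ vanishes near $Z$ and equals one outside small balls about its points. Take the balls so small that they miss at least half of the times in $[-t/2,t/2]$. Since $K+V\ge E_k$ at almost every time, the left side of (\ref{cacc}) is at least $\frac\pi2E_kt$. On the right, the terms containing $\nabla\zeta_1$ are $o(E_k)$, because $\hat A,\hat y\to0$ in $L^2_{\rm loc}$. The others are at most $CE_k/t$, by (\ref{L2}). Hence $t^2\le C$, which is false for large $t$. This proves that $\tau_*\to0$.

Lemmas~\ref{Llow} and~\ref{Lup} now give $S=W+\beta E\to4\pi$. The topological charge between $-\tau_*$ and $\tau_*$ has magnitude $|n(\tau_*)-\pi|/\pi$. By (\ref{iso}) and (\ref{ndot}),
\[
\pi-\tfrac12\kappa E\le|n(\tau_*)-\pi|\le\pi+E\tau_* .
\]
Time reversal makes the charge alternate in sign. The remaining claims are (\ref{defect}) at $t=\tau_*$.

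(b) The bound on $W$ is Lemma~\ref{Lup}. By Lemma~\ref{Lcomp}, a subsequence of minimizers converges to an admissible path with $K=0$ and $V\le\Es$, which is a sphaleron.

Gauge transform the curve (\ref{loop}) through this sphaleron with parameter $-\mu\eta(r)$, so that $\chi(0)$ stays fixed. Its tangent at $\mu=0$ is
\[
\delta a_1=-\eta',\qquad\delta\chi=-\tfrac i2(1-\chi_s)-i\eta\chi_s,\qquad\delta\phi=-\tfrac i2\eta\phi_s ,
\]
and has $\delta^2V<0$. Since $\delta\chi\in H^1$ vanishes at $r=0$ and $\delta\phi$ is bounded, cutting off and smoothing give a variation $v$ with $\delta^2V[v]<0$ and with $\delta\chi,\delta\phi$ imaginary. For odd $\psi$ the variation $\psi(\tau/L)v$ is symmetric. If $\tau_*\to\infty$ along the subsequence, then (\ref{stable}) would hold for every $L$, a contradiction. So $\tau_*$ is bounded, and the convergence of slices in Lemma~\ref{Lcomp} is uniform over the whole period.
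\end{proof}

Weighting the tunneling probability with a Boltzmann factor gives the semiclassical thermal rate $\exp(-B/\alpha_W)$ for this class of paths. With $\beta$ now denoting the inverse temperature,
\begin{equation}
B(\beta)=\inf_{0<E\le\Es}\,[\,\beta E+W(E)\,].
\end{equation}

\begin{theorem}\label{T3}
There are numbers $E_c>0$ and $\beta_c$, with
\begin{equation}
4\pi/\Es\le\beta_c\le3\pi\sqrt{1+\pi^2/4}<17.6,
\end{equation}
such that $B(\beta)=4\pi$ for $\beta\ge\beta_c$, while $B(\beta)\le4\pi-E_c(\beta_c-\beta)$ for $\beta<\beta_c$. Thus the slope of $B$ is discontinuous at $\beta_c$.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$. By Theorem~\ref{T2}(a), $\tau_*<\epsilon$ at all energies in $(0,E_1]$ if $E_1$ is small. The function $j(E)+\epsilon E$ is lower semicontinuous, so it attains its minimum on any interval $[E_0,E_1]$ with $E_0>0$. By (\ref{left}) the minimum can only lie at $E_0$. Letting $E_0\to0$ gives $\pi\le j(E_1)+\epsilon E_1$.

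Hence the ratio $[4\pi-W(E)]/E$ tends to zero as $E\to0$. It is positive and upper semicontinuous on $(0,\Es]$, so it attains its maximum $\beta_c$ at some $E_c>0$. Its value at $\Es$ and Lemma~\ref{Llow} give the bounds on $\beta_c$. For $\beta\ge\beta_c$ we have $\beta E+W(E)\ge4\pi$ at every $E$, and this value is approached as $E\to0$. For $\beta<\beta_c$, take $E=E_c$.
\end{proof}

\section{Discussion}

Periodic solutions with the symmetries and the two limits seen in Refs.~\cite{FY2,Bonini} exist in the continuum theory for every Higgs mass, and their periods become arbitrarily short. Our bounds on the tunneling exponent at low energy,
\[
4\pi-o(E)\le W(E)\le4\pi-\tfrac45E^{4/3},
\]
are consistent with the formal result $W\simeq4\pi-6\pi(E/4)^{4/3}$ of Refs.~\cite{KRT,Bonini}. The upper bound shows that tunneling at any positive energy is cheaper than through a collapsed instanton, and this is why the solutions exist. The lower bound shows that at low energy the gain is too small to pay the Boltzmann penalty. As the temperature falls, the dominant energy must therefore jump to zero, and it does so above $M_W/17.6$.

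We have not excluded a null set of intermediate energies at which the period is infinite. Each would be the energy of a linearly stable soliton lighter than the sphaleron, and numerical studies of static solutions have produced no such object \cite{Yaffe,KB}. We have also not proved that the minimizers are unique or depend continuously on $E$. Their identification with a single connected branch, and the value $M_H=3.091\,M_W$ at which that branch begins to fold, still rest on the computations of Refs.~\cite{FY1,FY2,Bonini}.

The minimization was restricted to spherically symmetric paths obeying (\ref{sym}). For very heavy Higgs bosons there are parity-violating static solutions below the sphaleron \cite{Yaffe,KB}, and paths without the symmetry (\ref{sym}) may dominate the physical rate. Lemma~\ref{Llow} does not use that symmetry. Applied in both time directions, it gives the same bound $4\pi-\pi\kappa E$ for every spherically symmetric path through half-integer Chern--Simons number. Extending the existence proof to such paths, and to non-zero weak mixing angle, remains open.

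\begin{thebibliography}{99}

\bibitem{BPST} A.~A. Belavin, A.~M. Polyakov, A.~S. Schwartz, and Yu.~S. Tyupkin, Phys. Lett. {\bf 59B}, 85 (1975).

\bibitem{tHooft} G. 't~Hooft, Phys. Rev. D {\bf 14}, 3432 (1976).

\bibitem{Manton} N.~S. Manton, Phys. Rev. D {\bf 28}, 2019 (1983).

\bibitem{KM} F.~R. Klinkhamer and N.~S. Manton, Phys. Rev. D {\bf 30}, 2212 (1984).

\bibitem{KRT} S.~Yu. Khlebnikov, V.~A. Rubakov, and P.~G. Tinyakov, Nucl. Phys. {\bf B367}, 334 (1991).

\bibitem{FY1} K.~L. Frost and L.~G. Yaffe, Phys. Rev. D {\bf 59}, 065013 (1999), hep-ph/9807524.

\bibitem{FY2} K.~L. Frost and L.~G. Yaffe, Phys. Rev. D {\bf 60}, 105021 (1999), hep-ph/9905224.

\bibitem{Bonini} G.~F. Bonini, S. Habib, E. Mottola, C. Rebbi, R. Singleton, and P.~G. Tinyakov, Phys. Lett. B {\bf 474}, 113 (2000), hep-ph/9905243.

\bibitem{BRRT} F. Bezrukov {\it et al.}, hep-ph/0110109; hep-ph/0305300.

\bibitem{BL} F. Bezrukov and D. Levkov, hep-th/0303136.

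\bibitem{HMT} S. Habib, E. Mottola, and P. Tinyakov, Phys. Rev. D {\bf 54}, 7774 (1996).

\bibitem{KT} A.~N. Kuznetsov and P.~G. Tinyakov, Phys. Lett. B {\bf 406}, 76 (1997).

\bibitem{Yin} H. Yin, arXiv:2303.14015.

\bibitem{WY} A. Waldron and H. Yin, arXiv:2604.15200.

\bibitem{AM} F. Alessio and P. Montecchiari, Ann. Inst. H. Poincar\'e C {\bf 31}, 725 (2014), arXiv:1211.6686.

\bibitem{AMZ} F. Alessio, P. Montecchiari, and A. Zuniga, arXiv:1901.06951.

\bibitem{BN} H. Brezis and L. Nirenberg, Comm. Pure Appl. Math. {\bf 36}, 437 (1983).

\bibitem{RY} B. Ratra and L.~G. Yaffe, Phys. Lett. B {\bf 205}, 57 (1988).

\bibitem{Uhl} K.~K. Uhlenbeck, Commun. Math. Phys. {\bf 83}, 11 (1982); {\bf 83}, 31 (1982).

\bibitem{Parker} T.~H. Parker, Commun. Math. Phys. {\bf 85}, 563 (1982).

\bibitem{Morrey} C.~B. Morrey, Amer. J. Math. {\bf 80}, 198 (1958).

\bibitem{Struwe} M. Struwe, Acta Math. {\bf 160}, 19 (1988).

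\bibitem{Yaffe} L.~G. Yaffe, Phys. Rev. D {\bf 40}, 3463 (1989).

\bibitem{KB} J. Kunz and Y. Brihaye, Phys. Lett. B {\bf 216}, 353 (1989).

\end{thebibliography}

\end{document}
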